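\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newlist{myitemize}{itemize}{1}
\setlist[myitemize,1]{leftmargin=28pt, itemsep=3pt, topsep=3pt}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\hc}{hc}
\DeclareMathOperator{\id}{id}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
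\newcommand{\Dmax}{\mathbb{D}_{\max}}
\newcommand{\Imax}{\mathbb{I}_{\max}}
\newcommand{\Emax}{\mathbb{E}_{\max}}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\HDLCS}{\mathsf{LCS}_{\mathsf{HD}}}
\newcommand{\COM}{\mathsf{COM}}
\newcommand{\HCOM}{\mathsf{HCOM}}
\newcommand{\Fre}{\mathsf{Fre}}
\newcommand{\FreDN}{\mathsf{Fre}_{\mathsf{(DN)}}}
\newcommand{\SFre}{\mathsf{SFre}}
\newcommand{\NFre}{\mathsf{NFre}}
\newcommand{\PLN}{\mathsf{PLN}}
\newcommand{\UPLN}{\mathsf{PLN}_{\mathsf{ub}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\step}[1]{\textcircled{\scriptsize #1}}
\newcommand{\diam}{\hfill$\diamond$}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Tilting and projective surrogates\\[2pt]in topological analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

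\subjclass[2020]{Primary 46M18, 18G80; Secondary 46A04, 46A63, 46H25, 46M10}
\keywords{Tilting, derived equivalence, Fr\'echet module, quasinormable space, PLN-space, projective dimension, one-sided exact category}

\begin{abstract}
The usual categories of locally convex spaces have almost no projective objects. We study whether a derived equivalence can repair this. For every quasinormable Fr\'echet algebra we show that the Fr\'echet modules, with \emph{all} short exact sequences, are derived equivalent to an exact category with enough projectives. The bounded derived categories of nuclear Fr\'echet spaces and of ultrabornological PLN-spaces turn out to be the categories of perfect complexes over the discrete rings $L(s)$ and $L(\mathcal{D}')$. In contrast, we prove that every locally convex space has projective dimension zero or infinity, which strengthens Ge\u{\i}ler's solution (1972) of a problem of Palamodov. No exact category with enough projectives is derived equivalent to the locally convex spaces, or to the complete, quasi-complete, sequentially complete or locally complete ones. We also answer questions of Lawson and Wegner (2026) on the last four categories.
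\end{abstract}

\maketitle

\section{Introduction}\label{SEC-1}

Homological algebra for locally convex spaces has to do without projective resolutions. Palamodov \cite{Pal71} asked if the category $\LCS$ of locally convex spaces has enough projectives, and Ge\u{\i}ler \cite{Gei72} showed that its only projectives are the direct sums of lines. A projective Fr\'echet space is even finite dimensional \cite{Gei78}. For modules over a topological or bornological algebra the customary way out, see Taylor \cite{Taylor}, Helemskii \cite{Hel} and Meyer \cite{Meyer}, is to call a sequence exact only if it splits linearly. This discards many sequences that occur in analysis, for instance those given by a surjective differential operator without continuous linear right inverse.

\smallskip

A different approach is to keep the exact sequences and to replace the category by a derived equivalent one. Lawson and Wegner \cite{LW26} call the replacement a \emph{homological surrogate}. Building on Schneiders \cite{S} and Henrard et al.\ \cite{HKRW}, they describe abelian surrogates for several categories of analysis by three-term complexes and a calculus of fractions. Derived equivalent categories can have very different projective objects, so Palamodov's question may be asked anew: \emph{Is there a surrogate with enough projectives?} If so, then no fractions are needed and all $\Ext$-groups are homotopy classes of chain maps. In the best case the derived category comes from an ordinary ring.

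\smallskip

In the first part of this article we show that the answer is positive for the following categories.

\begin{myitemize}
\item[1.] $\Fre(A)$, the Fr\'echet modules over a quasinormable Fr\'echet algebra $A$ with all short exact sequences. This covers all Banach, nuclear and Fr\'echet--Schwartz algebras and, for $A=\KK$, the category of Fr\'echet spaces. In our main Theorem \ref{MAIN} we find a K\"othe space $\Lambda$ such that
$$
\Der^{-}(\Fre(A))\cong\K^{-}\bigl(\add\{A\hot\Lambda(\ell^1(I))\:|\:I\text{ a set}\}\bigr).
$$
The free modules on the right are the projectives of a derived equivalent exact subcategory. An equivalence of this form exists only if $A$ is quasinormable. For separable algebras and modules the right hand side becomes $\K^-(\proj R)$ for a single ring $R$.

\item[2.] $\NFre$ and $\UPLN$, the nuclear Fr\'echet spaces and the ultrabornological PLN-spaces. The latter include the spaces of smooth, holomorphic and real analytic functions and of distributions. In Theorems \ref{NF-THM} and \ref{PLN-THM} we obtain
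$$
\Der^{\bb}(\NFre)\cong\K^{\bb}(\proj L(s))\quad\text{and}\quad\Der^{\bb}(\UPLN)\cong\K^{\bb}(\proj L(\mathcal{D}')),
$$
where the operator rings carry no topology. The unbounded versions hold as well.
\end{myitemize}

In the second part we turn to the categories at the center of \cite{LW26}. Here the answer is negative.

\begin{myitemize}
\item[3.] $\COM$, the complete locally convex Hausdorff spaces. For the topologically exact sequences its derived category is that of $\LCS$, see Theorem \ref{COM-THM}. In particular the bounded derived category is locally small, which was left open in \cite[Section 5]{LW26}. In Theorem \ref{PD-THM} we determine all objects of finite projective dimension in $\Der^{\bb}(\LCS)$. It follows that $\COM$ has no surrogate with enough projectives for either of the two notions of exactness in \cite{LW26}, and that the two abelian surrogates given there are not derived equivalent to each other.

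\item[4.] $\HCOM$, the quasi-complete, the sequentially complete or the locally complete spaces. Again the derived category for the topologically exact sequences is that of $\LCS$. Theorem \ref{HCOM-THM} addresses the questions in \cite[Rmk 6.19(v), (vi)]{LW26}: the maximal inflation-exact structure does not have admissible cokernels, and both maximal one-sided exact structures are strictly larger than the maximal exact structure. For one of the six strict inclusions we need the continuum hypothesis. Nothing else depends on it.
\end{myitemize}

The first part uses the mechanism of tilting theory, see Happel, Reiten, Smal\o{} \cite{HRS} and, for exact categories, Sauter \cite{Sauter} and Lawson, Letz, Sauter \cite{LLS26}. Its analytic ideas come from the structure theory of Vogt and Wagner \cite{Vogt77, VW80, Vogt85, Vogt87} and from Meise and Vogt's description of quasinormable spaces \cite{MV85}. For item 1 we prove what we need directly. For item 2 we quote the splitting theorems of Vogt, Wagner and of Doma\'nski, Vogt \cite{DV00} and Wengenroth \cite{Wen01}; there our contribution is to show that they determine the whole derived category. The closest predecessor of the second part is Prosmans \cite{Prosmans}, who compared the derived categories of locally convex, Hausdorff and pro-Banach spaces.

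\smallskip

We follow \cite{LW26} for conflation categories and \cite{MV} for functional analysis. The scalar field $\KK$ is $\mathbb{R}$ or $\mathbb{C}$, and $0\in\NN$. We abbreviate locally convex (Hausdorff) space by lcs (lcHs). A `neighborhood' is an absolutely convex neighborhood of zero, and $\hot$ is the completed projective tensor product. Unless another structure is named, the conflations in a category of lcs or of Fr\'echet modules are the topologically exact sequences. We impose no size restriction on the spaces.

\section{Preliminaries}\label{SEC:PRELIM}

All conflation categories below are karoubian, and subcategories are full and replete. We write $\Emax$, $\Dmax$ and $\Imax$ for the maximal exact, deflation-exact and inflation-exact structure, so that $\Emax=\Dmax\cap\Imax$, see \cite[Thm 2.3]{LW26}. For a class $\mathcal{T}$ of objects, $\add\mathcal{T}$ consists of the direct summands of finite sums of objects in $\mathcal{T}$. If $T$ is an object and $R=\End(T)$, then $\Hom(T,-)$ is an equivalence from $\add T$ to the category $\proj R$ of finitely generated projective right $R$-modules.

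\smallskip

We will use the following lemma and its dual repeatedly.

\begin{lem}\label{RES}{\rm(cf.\ \cite[Thm 1.1]{HR20})} Let $\mathcal{E}$ be strongly deflation-exact and let $\mathcal{A}\subseteq\mathcal{E}$ be an additive subcategory such that
\begin{myitemize}
\item[(a)] for every $X\in\mathcal{E}$ there is a deflation $A\twoheadrightarrow X$ with $A\in\mathcal{A}$,
\item[(b)] if $X\rightarrowtail A$ is an inflation and $A\in\mathcal{A}$, then $X\in\mathcal{A}$.
\end{myitemize}
Then $\mathcal{A}$ is strongly deflation-exact for the conflations of $\mathcal{E}$ with terms in $\mathcal{A}$, and $\Der^*(\mathcal{A})\rightarrow\Der^*(\mathcal{E})$ is a triangle equivalence for $*\in\{\bb,-,\emptyset\}$. If $\mathcal{E}$ is exact, this holds for $*=+$, too.
\end{lem}
\begin{proof} In the language of \cite{HR20}, $\mathcal{A}$ is preresolving with resolution dimension at most one. So all but the last claim is in \cite[Thm 1.1 and Section 3.1]{HR20}. Let $\mathcal{E}$ be exact and let $X$ be a left bounded complex. Choose deflations $p^n\colon A^n\rightarrow X^n$ as in (a), with $A^n=0$ if $X^n=0$. They define a degreewise deflation $[\,p^n\;\,dp^{n-1}]$ from the contractible complex $C^n=A^n\oplus A^{n-1}$ onto $X$. Its kernel $K$ has terms in $\mathcal{A}$, and $\cone(K\rightarrow C)\rightarrow X$ is a quasi-isomorphism. By (b), a complex over $\mathcal{A}$ is acyclic in $\mathcal{A}$ iff it is so in $\mathcal{E}$. Now apply \cite[Prop 10.2.7]{KS}.
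\end{proof}

For an additive subcategory $\mathcal{T}$ of an exact category, let $\Sub\mathcal{T}$ be the class of objects with an inflation into an object of $\mathcal{T}$. Dually we define $\Quot\mathcal{T}$.

\begin{prop}\label{TILT} Let $\mathcal{E}$ be exact and let $\mathcal{T}=\add\mathcal{T}\subseteq\mathcal{E}$. Assume:
\begin{myitemize}
\item[(T1)] Every conflation $Q\rightarrowtail Y\twoheadrightarrow S$ with $Q\in\Quot\mathcal{T}$ and $S\in\Sub\mathcal{T}$ splits.
\item[(T2)] For every $X\in\mathcal{E}$ there are an inflation $X\rightarrowtail Y$ and a conflation $T_1\rightarrowtail T_0\twoheadrightarrow Y$ with $T_0,T_1\in\mathcal{T}$.
\end{myitemize}
Then the following hold.
\begin{myitemize}
\item[(i)] For every $X\in\mathcal{E}$ there are conflations $T^{-1}\rightarrowtail\widetilde{X}\twoheadrightarrow X$ and $\widetilde{X}\rightarrowtail T^0\twoheadrightarrow T^1$ with all $T^i\in\mathcal{T}$.
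\item[(ii)] $\Quot\mathcal{T}$ is extension closed, and $\widetilde{X}\in\mathcal{T}$ for $X\in\Quot\mathcal{T}$.
\item[(iii)] $\K^*(\mathcal{T})\rightarrow\Der^*(\mathcal{E})$ is a triangle equivalence for $*\in\{\bb,+,-,\emptyset\}$.
\end{myitemize}
\end{prop}
\begin{proof} Let $Q'\rightarrowtail Y\twoheadrightarrow Q''$ be a conflation and let $T'\twoheadrightarrow Q'$ and $T''\twoheadrightarrow Q''$ be deflations from objects of $\mathcal{T}$. By (T1) the second one lifts to $Y$, and we get a deflation $T'\oplus T''\twoheadrightarrow Y$. Thus $\Quot\mathcal{T}$ is extension closed.

\smallskip

Pulling back the conflation in (T2) along $X\rightarrowtail Y$ gives $T_1\rightarrowtail\widetilde{X}\twoheadrightarrow X$, and $\widetilde{X}\rightarrow T_0$ is an inflation by \cite[Prop 2.15]{Buehler}. Hence $\widetilde{X}\in\Sub\mathcal{T}$. If $X\in\Quot\mathcal{T}$, then also $\widetilde{X}\in\Quot\mathcal{T}$.

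\smallskip

Now let $S\rightarrowtail T\twoheadrightarrow C$ be a conflation with $T\in\mathcal{T}$ and form $T_1\rightarrowtail\widetilde{C}\twoheadrightarrow C$ as above. The pullback $T^0$ of $T\rightarrow C\leftarrow\widetilde{C}$ sits in conflations
$$
T_1\rightarrowtail T^0\twoheadrightarrow T\quad\text{and}\quad S\rightarrowtail T^0\twoheadrightarrow\widetilde{C}.
$$
The first one splits, so $T^0\in\mathcal{T}$. If $S\in\Quot\mathcal{T}$, then the second one splits, too. This shows $\Sub\mathcal{T}\cap\Quot\mathcal{T}=\mathcal{T}$. In particular $\widetilde{C}\in\mathcal{T}$, and (i) and (ii) follow.

\smallskip

Finally, the dual of Lemma \ref{RES} applies to $\Quot\mathcal{T}\subseteq\mathcal{E}$ by (T2), and Lemma \ref{RES} applies to $\mathcal{T}\subseteq\Quot\mathcal{T}$ by what we just proved. All conflations in $\mathcal{T}$ split, whence $\Der^*(\mathcal{T})=\K^*(\mathcal{T})$.
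\end{proof}

\section{Fr\'echet Spaces of Type $(\Omega_\rho)$}\label{SEC:OMEGA}

In this section we place any given quasinormable Fr\'echet space in a class that has enough projectives and is stable under tensor products. Recall that $F$ is \emph{quasinormable} if for every neighborhood $U$ there is a neighborhood $V$ such that for every $\epsilon>0$ there is a bounded set $B$ with $V\subseteq B+\epsilon U$. Recall also that a Fr\'echet space $F$ with local Banach spaces $F_k$ and linking maps $r_k\colon F_{k+1}\rightarrow F_k$ has the exact \emph{canonical resolution} \cite[Chapter 26]{MV}
\begin{equation}\label{CAN}
0\longrightarrow F\longrightarrow\textstyle\prod_kF_k\stackrel{\delta}{\longrightarrow}\prod_kF_k\longrightarrow0,\qquad\delta(x)_k=x_k-r_k(x_{k+1}).
\end{equation}

\begin{dfn}\label{SCALE} A \emph{scale} is a real sequence $\rho=(\rho_i)_{i\in\NN}$ with $\rho_0\geqslant4$ and $\rho_{i+1}\geqslant\rho_i^2$.
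\begin{myitemize}
\item[(i)] For neighborhoods $V\subseteq U$ in a Fr\'echet space we write $V\prec U$ if for every neighborhood $W$ there is $n\in\NN$ such that
$$
\forall\:i\in\NN\colon\;V\subseteq\rho_{n+i}W+\rho_i^{-1}U.
$$
The space has $(\Omega_\rho)$ if for every $U$ there is $V\prec U$. These spaces form the category $\Fre_\rho$.
\item[(ii)] For a Banach space $X$ we define the Fr\'echet space
$$
\Lambda(X)=\bigl\{x\in X^{\NN}\:\big|\:\forall\:n\in\NN\colon\|x\|_n=\textstyle\sum_j\|x_j\|\rho_{n+j}<\infty\bigr\},
$$
and we let $\mathcal{T}_\rho$ be the class of all $\Lambda(\ell^1(I))$, where $I$ is a set.\diam
\end{myitemize}
\end{dfn}

For the \emph{standard scale} $\rho_i=4^{2^i}$ we have $\rho_{n+i}=\rho_i^{2^n}$, and $(\Omega_\rho)$ is Vogt and Wagner's condition $(\Omega)$. Grouping the coordinates of $s$ into the blocks $[\rho_j,\rho_{j+1})$ then shows $\Lambda(\ell^1(I))\cong s\hot\ell^1(I)$ for infinite $I$. In general $(\Omega_\rho)$ is a variant of the condition $(\Omega_\varphi)$ in \cite{MV85}. The next three lemmas adapt arguments from \cite{Vogt77, VW80, Vogt85, Vogt87, MV85} to it.

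\begin{lem}\label{PERM}\begin{myitemize}
\item[(i)] Every quasinormable Fr\'echet space has $(\Omega_\rho)$ for some scale $\rho$.
\item[(ii)] For every scale, $\Fre_\rho$ contains $X$ and $\Lambda(X)$ for all Banach spaces $X$. It is closed under quotients, countable products, extensions and $\hot$.
\end{myitemize}
\end{lem}
\begin{proof} (i) Let $(U_p)_p$ be a basis of neighborhoods and enumerate the pairs $(p,k)$ by $m\in\NN$. There are neighborhoods $V_p\subseteq U_p$ and numbers $C_m(r)$ with $V_p\subseteq C_m(r)U_k+r^{-1}U_p$ for all $r>0$. Choose a scale with $\rho_{i+1}\geqslant C_m(\rho_i)$ for $m\leqslant i$. Given $m$, take $n\geqslant1$ with $\rho_n\geqslant C_m(\rho_i)$ for $i<m$. Then $C_m(\rho_i)\leqslant\rho_{n+i}$ for all $i$.

\smallskip

(ii) Quotients are clear. So are products, since a basic neighborhood restricts only finitely many coordinates. Let $x\in\Lambda(X)$ with $\|x\|_{p+1}\leqslant1$. Write $x=x'+x''$, where $x'$ has the coordinates $j<i$ and $x''$ has the others. Then $\|x'\|_n\leqslant\rho_{n+i}$ and $\|x''\|_p\leqslant\rho_i^{-1}$. Thus $\Lambda(X)$ and its quotient $X$ have $(\Omega_\rho)$.

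\smallskip

In $F\hot F'$ let $[U,U']$ be the closed absolutely convex hull of $U\otimes U'$. Let $V\prec U$ and $V'\prec U'$, let $W,W'$ be given and choose one $n$ for both. For $v\in V$ write $v=a+b$ with $a\in\rho_{n+i}W$ and $b\in\rho_i^{-1}U$; then $a\in2U$. Decomposing $v'\in V'$ likewise, we get
$$
v\otimes v'=a\otimes a'+a\otimes b'+b\otimes v'\in\rho_{n+1+i}[W,W']+3\rho_i^{-1}[U,U'].
$$
Taking the closure costs at most another $\rho_i^{-1}[U,U']$. Hence $\frac14[V,V']\prec[U,U']$.

\smallskip

Finally let $q\colon G\rightarrow H$ be surjective with kernel $F$, where $F,H\in\Fre_\rho$. Given $U\subseteq G$, choose neighborhoods $V\subseteq V_1\subseteq U$ with $V_1\cap F\prec U\cap F$ and $q(V)\prec q(V_1)$. Let $W\subseteq V_1$, and let $m$ and $n$ be the numbers which these two relations provide for $W\cap F$ and $q(W)$. Every $x\in V$ can be written as $x=\rho_{n+i}w+\rho_i^{-1}v+f$ with $w\in W$, $v\in V_1$ and $f\in F$. Then
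$$
f\in\rho_{n+i+1}(V_1\cap F)\subseteq\rho_{n+i+1}\bigl(\rho_{m+n+i+2}W+\rho_{n+i+2}^{-1}U\bigr)\subseteq\rho_{m+n+3+i}W+\rho_i^{-1}U.
$$
This shows $\frac12V\prec U$.
\end{proof}

\begin{lem}\label{LIFT} Let $0\rightarrow F\rightarrow G\stackrel{q}{\rightarrow}H\rightarrow0$ be an exact sequence of Fr\'echet spaces with $F\in\Fre_\rho$. Then every map $u\colon\Lambda(\ell^1(I))\rightarrow H$ lifts to $G$.
\end{lem}
\begin{proof} Choose an increasing fundamental system of seminorms on $G$ whose unit balls satisfy $U_{k+1}\cap F\prec U_k\cap F$. Call a family $g=(g_{\iota,j})_{\iota\in I,j\in\NN}$ in $G$ \emph{$k$-moderate} if there is $n$ with $\|g_{\iota,j}\|_k\leqslant\rho_{n+j}$ for all $\iota,j$. Constants can be absorbed by increasing $n$. So the $k$-moderate families form a vector space, and the maps $\Lambda(\ell^1(I))\rightarrow G$ correspond, via their values on the unit vectors $e_{\iota,j}$, to the families that are $k$-moderate for all $k$. Call $g$ a \emph{lift} if $q(g_{\iota,j})=u(e_{\iota,j})$ for all $\iota,j$. As $q$ is open, there is a $k$-moderate lift for each single $k$.

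\smallskip

Let $k\geqslant1$, let $g^k$ be a $k$-moderate lift and let $h$ be a $(k+1)$-moderate one. Then $f=h-g^k$ lies in $F$ and $\|f_{\iota,j}\|_k\leqslant\rho_{m+j}$ for some $m\geqslant k$. We use $U_k\cap F\prec U_{k-1}\cap F$ with $W=U_{k+1}\cap F$ and $i=m+j+1$. This gives $f=a+b$ in $F$ with
$$
\|a_{\iota,j}\|_{k+1}\leqslant\rho_{m+j}\,\rho_{n+m+j+1}\leqslant\rho_{n+m+2+j}\quad\text{and}\quad\|b_{\iota,j}\|_{k-1}\leqslant\rho_{m+j}^{-1}\leqslant2^{-k}.
$$
Thus $g^{k+1}:=g^k+b=h-a$ is a $(k+1)$-moderate lift. The recursively defined lifts $g^k$ converge to a lift $g$ with $\|g_{\iota,j}-g^k_{\iota,j}\|_{k-1}\leqslant1$ for all $k\geqslant1$. Hence $g$ is $k$-moderate for every $k$.
\end{proof}

\begin{lem}\label{BOREL} Let $(X_k)_{k\in\NN}$ be Banach spaces and let $X$ be their $\ell^1$-sum. Then there is an exact sequence $0\rightarrow\Lambda(X)\rightarrow\Lambda(X)\rightarrow\prod_kX_k\rightarrow0$.
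\end{lem}
\begin{proof} Put $a_n(k,i)=\rho_{n+i}/\rho_{k+i}$. After a diagonal transformation, $\Lambda(X)$ is the space of all $x=(x_{k,i})_{k,i\in\NN}$ with $x_{k,i}\in X_k$ and $|x|_n=\sum_{k,i}\|x_{k,i}\|a_n(k,i)<\infty$ for every $n$. The ratios $\theta_m=\rho_{m+1}/\rho_m$ satisfy $\theta_{m+1}\geqslant\rho_{m+1}\geqslant2\theta_m$. Therefore
\begin{equation}\label{GEOM}
\frac{a_n(k,i+1)}{a_n(k,i)}=\frac{\theta_{n+i}}{\theta_{k+i}}\;\text{ is $\leqslant\frac12$ for $k>n$ and $\geqslant2$ for $k<n$}.
\end{equation}
Define $(dx)_{k,i}=x_{k,i}-x_{k,i-1}$, where $x_{k,-1}=0$, and $(\sigma x)_k=\sum_ix_{k,i}$. Both maps are continuous, because $a_n(k,i+1)\leqslant a_{n+1}(k,i)$ and $a_k(k,i)=1$. Moreover $d$ is injective and $\sigma d=0$.

\smallskip

Given $y\in\prod_kX_k$, use \eqref{GEOM} to choose $i_k$ with $\|y_k\|a_{k-1}(k,i_k)\leqslant2^{-k}$ for $k\geqslant1$, and put $i_0=0$. The family with $y_k$ at position $(k,i_k)$ and zeros elsewhere is a $\sigma$-preimage of $y$. Now let $\sigma x=0$ and put
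$$
z_{k,i}=\textstyle\sum_{l\leqslant i}x_{k,l}=-\sum_{l>i}x_{k,l}.
$$
Use the first expression for $k>n$ and the second for $k<n$. Summing the geometric series from \eqref{GEOM} gives $\sum_i\|z_{k,i}\|a_n(k,i)\leqslant2\sum_l\|x_{k,l}\|a_n(k,l)$ for $k\neq n$. For $k=n$ we first replace $a_n$ by $a_{n+1}\geqslant a_n$. Thus $|z|_n\leqslant2|x|_{n+1}$ and $dz=x$.
\end{proof}

The point of the next result is that the kernel $N$ stays in the class.

\begin{prop}\label{ENOUGH} For every $F\in\Fre_\rho$ there is an exact sequence $0\rightarrow N\rightarrow T\rightarrow F\rightarrow0$ with $T\in\mathcal{T}_\rho$ and $N\in\Fre_\rho$. If $F$ is separable, then $T$ can be taken separable.
\end{prop}
\begin{proof} Call a Fr\'echet space \emph{covered} if it has such a sequence. Covered spaces belong to $\Fre_\rho$. For an exact sequence $0\rightarrow F'\rightarrow F\rightarrow F''\rightarrow0$ we have two rules.
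\begin{myitemize}
\item[(1)] If $F$ is covered and $F'\in\Fre_\rho$, then $F''$ is covered. Indeed, the kernel of $T\rightarrow F''$ is an extension of $F'$ by $N$.
\item[(2)] If $F'$ and $F''$ are covered, then so is $F$. Indeed, $T''\rightarrow F''$ lifts to $F$ by Lemma \ref{LIFT}, and the kernel of the surjection $T'\oplus T''\rightarrow F$ is an extension of $N''$ by $N'$.
\end{myitemize}
Write a Banach space as $X=\ell^1(I)/K$. Lifting coordinatewise shows that $0\rightarrow\Lambda(K)\rightarrow\Lambda(\ell^1(I))\rightarrow\Lambda(X)\rightarrow0$ is exact. So every $\Lambda(X)$ is covered.

\smallskip

Now let $F\in\Fre_\rho$ and $P=\prod_kF_k$. Lemma \ref{BOREL} yields a surjection $\pi\colon T=\Lambda(\ell^1(I))\rightarrow\Lambda(X)\rightarrow P$ whose kernel $N$ is an extension of $\Lambda(X)$ by $\Lambda(K)$. By (2) the space $N$ is covered, and hence so is $P$. The pullback $Y$ of $\pi$ and the map $\delta$ from \eqref{CAN} sits in exact sequences
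$$
0\rightarrow N\rightarrow Y\rightarrow P\rightarrow0\quad\text{and}\quad0\rightarrow F\rightarrow Y\rightarrow T\rightarrow0.
$$
By the first one, $Y$ is covered. The second one splits by Lemma \ref{LIFT}. Thus $F\cong Y/T$ is covered by (1). If $F$ is separable, all index sets in this proof can be taken countable.
\end{proof}

\section{Fr\'echet Modules}\label{SEC:MOD}

Let $A\neq0$ be a unital Fr\'echet algebra. We require the multiplication to be continuous, but no submultiplicative seminorms. Let $\Fre(A)$ be the quasiabelian category of unital left Fr\'echet $A$-modules. By the open mapping theorem, its conflations are all algebraically exact short sequences. For a Fr\'echet space $E$ and a module $M$ we have $\Hom_A(A\hot E,M)=L(E,M)$. Given a scale $\rho$, we let $\Fre_\rho(A)$ consist of the modules whose underlying space has $(\Omega_\rho)$, and we put
$$
\mathcal{P}_\rho(A)=\add\{A\hot T\:|\:T\in\mathcal{T}_\rho\}.
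$$

\begin{thm}\label{MAIN} A Fr\'echet algebra $A$ is quasinormable iff there is a scale $\rho$ for which the natural functor
\begin{equation}\label{EQ-MAIN}
\K^-(\mathcal{P}_\rho(A))\longrightarrow\Der^-(\Fre(A))
\end{equation}
is a triangle equivalence. More precisely, if $A$ has $(\Omega_\rho)$, then \eqref{EQ-MAIN} is an equivalence and the following hold.
\begin{myitemize}
\item[(i)] $\Fre_\rho(A)\subseteq\Fre(A)$ is extension closed, and $\Der^*(\Fre_\rho(A))\rightarrow\Der^*(\Fre(A))$ is a triangle equivalence for $*\in\{\bb,+,-,\emptyset\}$.
\item[(ii)] $\Fre_\rho(A)$ has enough projectives, and these are the objects of $\mathcal{P}_\rho(A)$.
\end{myitemize}
\end{thm}
\begin{proof} \step{1} Let first $A$ be arbitrary and let $M$ be a module with multiplication $\mu\colon A\hot M\twoheadrightarrow M$. Let $j\colon M\rightarrow P$ be an embedding of Fr\'echet spaces such that $1\otimes j\colon A\hot M\rightarrow A\hot P$ is a topological embedding, too. Then
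$$
M':=(A\hot P)/(1\otimes j)(\ker\mu)
$$
is a Fr\'echet module that contains $M\cong(A\hot M)/\ker\mu$ as a closed submodule. The linear map $P\rightarrow M'$, $x\mapsto[1\otimes x]$, extends the inclusion of $M$.

The embedding $j\colon M\rightarrow P=\prod_kM_k$ from \eqref{CAN} has the required property. Indeed, projective tensor seminorms do not change under Hausdorff completion of a factor. So for a continuous seminorm $p$ on $A$, the seminorm $p\otimes_\pi\|\cdot\|_k$ on $A\hot M$ is induced by a continuous seminorm on $A\hot M_k$, and hence by one on $A\hot P$.

\smallskip

\step{2} Let $A$ have $(\Omega_\rho)$. By Lemma \ref{PERM}, the subcategory $\Fre_\rho(A)$ is closed under extensions and quotients, and it contains the module $M'$ formed with $P=\prod_kM_k$. The dual of Lemma \ref{RES} gives (i).

\smallskip

\step{3} For $T\in\mathcal{T}_\rho$ the module $A\hot T$ lies in $\Fre_\rho(A)$ by Lemma \ref{PERM}, and it is projective there by Lemma \ref{LIFT}. Let $M\in\Fre_\rho(A)$ and choose a linear surjection $\pi\colon T\rightarrow M$ with kernel $N$ as in Proposition \ref{ENOUGH}. Let $N'$ be the kernel of the induced module map $A\hot T\rightarrow M$. This map is already surjective on the complemented subspace $1\otimes T$. Hence
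$$
0\longrightarrow N\longrightarrow N'\longrightarrow(A\hot T)/(1\otimes T)\longrightarrow0
$$
is an exact sequence of Fr\'echet spaces, and $N'$ has $(\Omega_\rho)$ by Lemma \ref{PERM}. So $A\hot T\rightarrow M$ is a deflation of $\Fre_\rho(A)$, which proves (ii). Projective resolutions now give $\K^-(\mathcal{P}_\rho(A))\cong\Der^-(\Fre_\rho(A))$, see \cite[Thm 1.1(1)]{HR20}. By (i), \eqref{EQ-MAIN} is an equivalence. By Lemma \ref{PERM}(i) this applies to every quasinormable $A$.

\smallskip

\step{4} Conversely, let \eqref{EQ-MAIN} be an equivalence. Since $A$ and $A\hot\ell^1(I)$ belong to $\mathcal{P}_\rho(A)$, we have $\Hom(A\hot\ell^1(I),\Sigma A)=0$ in $\Der^-(\Fre(A))$. Apply \step{1} to $M=A$ and $P=\prod_kA_k$. Then every continuous linear map $\ell^1(I)\rightarrow M'/A$ lifts to $M'$. As $P\rightarrow M'$ is the identity on $A$, the space $P$ is the pullback of $M'\rightarrow M'/A\leftarrow P/A$. Thus every map $\ell^1(I)\rightarrow P/A$ lifts to $P$. In particular, every bounded subset of $P$ lies in the $\delta$-image of a bounded set.

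We finish with a classical argument, cf.~\cite{Pal71}. Let $U_k$ be the unit ball of the $k$-th seminorm and assume that $A$ is not quasinormable. Then there are $p\geqslant1$ and $\epsilon_q>0$ for $q\geqslant p$ such that $U_q\not\subseteq B+\epsilon_qU_p$ for all bounded $B$. Put $\lambda_q=q/\epsilon_q$. For $q\geqslant p$ and $y\in U_q$ consider the element of $P$ with $\lambda_qy$ in coordinate $q$ and zeros elsewhere. These elements form a bounded set. So they have $\delta$-preimages $x$ with $\|x_k\|\leqslant C_k$, where $C_k$ does not depend on $q$ or $y$. The coordinates $(x_k)_{k>q}$ define an element $z\in A$, which lies in a bounded set $B_q$ independent of $y$. Moreover $\|\lambda_qy+z\|_p=\|x_p\|\leqslant C_p$. For $q\geqslant C_p$ we get $U_q\subseteq-\lambda_q^{-1}B_q+\epsilon_qU_p$, a contradiction.
\end{proof}

Let $\SFre(A)\subseteq\Fre(A)$ be the subcategory of separable modules.

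\begin{cor}\label{SEP} Let $A$ be separable and quasinormable. Choose $\rho$ such that $A$ has $(\Omega_\rho)$ and put $R=\End_A(A\hot\Lambda(\ell^1))$. Then $\Der^-(\SFre(A))\cong\K^-(\proj R)$. In particular, $\Der^-(\SFre(A))$ is equivalent to a full triangulated subcategory of $\Der(\Mod R)$.
\end{cor}
\begin{proof} Steps \step{1}--\step{3} preserve separability. The separable modules of the form $A\hot T$ with $T\in\mathcal{T}_\rho$ are direct summands of $A\hot\Lambda(\ell^1)$.
\end{proof}

For $A=\KK$ we can include the category $\FreDN$ from \cite[Section 7]{LW26}.

\begin{cor}\label{DN} There are triangle equivalences
$$
\Der^-(\FreDN,\Dmax)\cong\Der^-(\Fre)\cong\K^-\bigl(\add\{s\hot\ell^1(I)\:|\:I\text{ a set}\}\bigr).
$$
\end{cor}
\begin{proof} The second one is Theorem \ref{MAIN} for the standard scale. By the Cauchy--Schwarz inequality, $\|x\|_n^2\leqslant\|x\|_0\|x\|_{n+1}$ holds in $\Lambda(X)$. So this space and its closed subspaces have (DN). By \eqref{CAN} and Lemma \ref{BOREL}, every Fr\'echet space is a quotient of such a subspace. Thus Lemma \ref{RES} applies to $\FreDN\subseteq\Fre$, and the induced conflations lie in $\Dmax$ by maximality. Conversely, a semistable cokernel in $\FreDN$ is surjective, since otherwise its pullback along a suitable map from $\KK$ would be zero.
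\end{proof}

\section{Nuclear Fr\'echet Spaces and PLN-Spaces}\label{SEC:NUC}

For nuclear spaces the resolutions become finite. Let $\NFre$ be the quasiabelian category of nuclear Fr\'echet spaces. We write $L(E)$ for the ring of continuous linear endomorphisms of a lcs $E$.

\begin{thm}\label{NF-THM} For $*\in\{\bb,+,-,\emptyset\}$ there are triangle equivalences
$$
\Der^*(\NFre)\cong\K^*(\add s)\cong\K^*(\proj L(s)).
$$
\end{thm}
\begin{proof} We apply Proposition \ref{TILT} with $\mathcal{T}=\add s$. Closed subspaces of $s\cong s\oplus s$ have (DN), and quotients have $(\Omega)$. A short exact sequence of nuclear Fr\'echet spaces splits if its first term has $(\Omega)$ and its last term has (DN) \cite[Thm 30.1]{MV}. This is (T1). Every nuclear Fr\'echet space embeds into $s^{\NN}$ \cite[Cor 29.9]{MV}, and there is an exact sequence $0\rightarrow s\rightarrow s\rightarrow s^{\NN}\rightarrow0$ \cite[Lem 31.3]{MV}. This is (T2).
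\end{proof}

Let $\NFre(A)$ be the category of nuclear Fr\'echet $A$-modules. The next result applies, e.g., to the smooth functions on a second countable manifold, to the holomorphic functions on a Stein manifold and to smooth noncommutative tori.

\begin{cor}\label{NMOD} Let $A$ be a nuclear Fr\'echet algebra with $(\Omega)$ and put $R=\End_A(A\hot s)$. Then $\Der^-(\NFre(A))\cong\K^-(\proj R)$, and $\Der^-(\NFre(A))\rightarrow\Der^-(\Fre(A))$ is fully faithful.
\end{cor}
\begin{proof} The nuclear Fr\'echet spaces with $(\Omega)$ are exactly the quotients of $s$ \cite[Prop 31.6]{MV}. We repeat steps \step{1}--\step{3} of the proof of Theorem \ref{MAIN} with this class in place of $\Fre_\rho$ and with $\add s$ in place of $\mathcal{T}_\rho$. In \step{1} we take $P=s^{\NN}$; then $1\otimes j$ is an embedding because $A$ is nuclear. In \step{3}, Lemma \ref{LIFT} and Proposition \ref{ENOUGH} are replaced by (T1) and Proposition \ref{TILT}(ii). This gives $\Der^-(\NFre(A))\cong\K^-(\add(A\hot s))$. The last claim follows from Theorem \ref{MAIN}, since $A\hot s\in\mathcal{P}_\rho(A)$ for the standard scale.
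\end{proof}

A \emph{PLN-space} is a closed subspace of a countable product of strong duals of nuclear Fr\'echet spaces. Let $\PLN$ be their category and let $\UPLN$ be the subcategory of ultrabornological ones. We use the following known facts.

\begin{myitemize}
\item[(P1)] On $\PLN$ the structure $\Imax$ consists of all kernel-cokernel pairs. The inflations are the closed topological embeddings, and their cokernels are the completed quotients \cite{LW, Sieg}.
\item[(P2)] A PLN-space $X$ is ultrabornological iff it is barrelled iff $\operatorname{Proj}^1X=0$ \cite[Cor 3.3.10]{Wen03}. The quotient of a PLN-space by a closed subspace with this property is complete \cite[Section 1]{DV00}.
\item[(P3)] The space of distributions $\mathcal{D}'=\mathcal{D}'(\mathbb{R})$ is isomorphic to $(s')^{\NN}$, by a theorem of Valdivia and Vogt \cite{Vogt83}.
\item[(P4)] A topologically exact sequence $0\rightarrow Q\rightarrow Y\rightarrow S\rightarrow0$ of PLN-spaces splits if $Q$ is isomorphic to a quotient and $S$ to a subspace of $\mathcal{D}'$ \cite{Wen01}; see also \cite{DV00, Sieg}.
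\end{myitemize}

\begin{thm}\label{PLN-THM} The category $\UPLN$ is exact for the topologically exact sequences, and for $*\in\{\bb,+,\emptyset\}$ there are triangle equivalences
$$
\Der^*(\PLN,\Imax)\cong\Der^*(\UPLN)\cong\K^*(\add\mathcal{D}')\cong\K^*(\proj L(\mathcal{D}')).
$$
\end{thm}
\begin{proof} \step{1} Duals of nuclear Fr\'echet spaces are barrelled, and barrelledness passes to products, quotients and completions. By (P1) and (P2), the dual of Lemma \ref{RES} applies to $\UPLN\subseteq(\PLN,\Imax)$, and the induced conflations are the topologically exact sequences. This gives the first equivalence and shows that $\UPLN$ is inflation-exact. The pullback of a deflation, formed in $\LCS$, is a PLN-space and an extension of two barrelled spaces. It is therefore barrelled \cite{RD81}. So axiom R2 holds, and $\UPLN$ is exact by \cite[Appendix A]{Keller90}.

\smallskip

\step{2} We apply Proposition \ref{TILT} to $\add\mathcal{D}'\subseteq\UPLN$. Condition (T1) is (P4). For (T2) let $X\in\UPLN$ be a closed subspace of $\prod_nE_n'$ with $E_n\in\NFre$. Proposition \ref{TILT}(i), applied to $\add s\subseteq\NFre$, gives surjections $S_n\rightarrow E_n$ and exact sequences $0\rightarrow S_n\rightarrow T_n^0\rightarrow T_n^1\rightarrow0$ with $T_n^i\in\add s$. The dual of a short exact sequence in $\NFre$ is topologically exact \cite[Chapter 26]{MV}, and products preserve topological exactness. We obtain a conflation
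$$
\textstyle\prod_n(T_n^1)'\rightarrowtail\prod_n(T_n^0)'\twoheadrightarrow\prod_nS_n'
$$
whose first two terms lie in $\add\mathcal{D}'$ by (P3). The closed embedding $X\subseteq\prod_nE_n'\subseteq\prod_nS_n'$ is an inflation of $\UPLN$ by \step{1}.
\end{proof}

\begin{rmk} Two consequences may help to read the above.
\begin{myitemize}
\item[(i)] The categories $\Der^{\bb}(\NFre)$ and $\Der^{\bb}(\UPLN)$ are the compact objects in the derived categories of the module categories $\Mod L(s)$ and $\Mod L(\mathcal{D}')$.
\item[(ii)] By Proposition \ref{TILT}(i), every space $X$ in $\NFre$ or $\UPLN$ is the middle cohomology of a complex $T_X=(T^{-1}\rightarrowtail T^0\twoheadrightarrow T^1)$ of complemented subspaces of $s$ or $\mathcal{D}'$, respectively. For all $n\geqslant0$, the group $\Ext^n(X,Y)$ consists of the homotopy classes of chain maps $T_X\rightarrow\Sigma^nT_Y$.\diam
\end{myitemize}
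\end{rmk}

\section{Complete LcHs}\label{SEC:COM}

As in \cite{LW26}, let $\COM\subseteq\HCOM\subseteq\HDLCS$ be the categories of complete, hypo-complete and all lcHs, where \emph{hypo-complete} is one of quasi-complete, sequentially complete and locally complete. On $\COM$ and $\HCOM$ the structure $\Dmax$ consists of the topologically exact sequences \cite[Thms 5.4 and 6.18]{LW26}. On $\COM$ the structure $\Imax$ consists of the sequences $E\rightarrow F\rightarrow(F/E)^{\wedge}$, where $E\subseteq F$ is a closed subspace \cite[Thm 5.1]{LW26}.

\begin{thm}\label{COM-THM} For $*\in\{\bb,+,-,\emptyset\}$ the inclusions induce triangle equivalences
$$
\Der^*(\COM,\Dmax)\cong\Der^*(\HCOM,\Dmax)\cong\Der^*(\HDLCS)\cong\Der^*(\LCS).
$$
In particular, the bounded derived categories are locally small.
\end{thm}
\begin{proof} By Dierolf \cite{Dier75}, every lcHs is a quotient of a complete lcHs. Closed subspaces inherit completeness and hypo-completeness. So Lemma \ref{RES} applies to $\COM\subseteq\HDLCS$ and to $\HCOM\subseteq\HDLCS$. The last equivalence goes back to \cite[Prop 3.2.7]{Prosmans}. It also follows from Lemma \ref{RES}: every lcs is the direct sum of a lcHs and an indiscrete space, and the latter is a quotient of a normed space by a dense subspace. Finally, $\Der^{\bb}(\LCS)$ is locally small because $\LCS$ has enough injectives \cite[Prop 2.1.12]{Prosmans}.
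\end{proof}

Until the end of Section \ref{SEC:PD}, complexes are bounded complexes of lcs and $\Hom$ is taken in $\Der^{\bb}(\LCS)$. Let $E_{\fin}$ and $E_{\ind}$ be the vector space $E$ with the finest locally convex and with the indiscrete topology. Both constructions are exact functors on $\LCS$. The spaces $E_{\fin}$ are projective, while $E_{\ind}$ and $\ell^\infty(\Gamma)$ are injective. Let
$$
\mathcal{Z}\subseteq\Der^{\bb}(\LCS)
$$
be the triangulated subcategory of complexes that are exact as complexes of vector spaces. It contains the nonzero object $\cone(\KK\rightarrow\KK_{\ind})$. For $Z\in\mathcal{Z}$ and every complex $X$ we have
\begin{equation}\label{ORTH}
\Hom(X_{\fin},Z)=0=\Hom(Z,X_{\ind}).
\end{equation}
We call a complex $C$ \emph{negligible} if the complex of vector spaces $L(C,\ell^\infty(\Gamma))$ is exact for every set $\Gamma$. An example is the cone of the map $X\rightarrow\widehat{X}$ into the termwise Hausdorff completion.

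\begin{lem}\label{NEG} If $C$ is negligible, then $C\rightarrow C_{\ind}$ is a quasi-isomorphism. In particular, $\Hom(Z,C)=0$ for all $Z\in\mathcal{Z}$.
\end{lem}
\begin{proof} Let $C^a$ be the first nonzero term. Every continuous seminorm on $C^a$ has the form $\|u(\cdot)\|$ for a map $u\colon C^a\rightarrow\ell^\infty(\Gamma)$, and $u$ factors through $d\colon C^a\rightarrow C^{a+1}$. Hence $d$ is open onto its range and $\ker d$ is indiscrete. The subcomplex $C'=(C^a\rightarrow d(C^a))$, with the subspace topologies, is therefore quasi-isomorphic to a shifted indiscrete space. So $C'$ is negligible and satisfies the claim. As $\ell^\infty(\Gamma)$ is injective, the shorter complex $C/C'$ is negligible, too. We conclude by induction and \eqref{ORTH}.
\end{proof}

We now identify the derived category for the second notion of exactness on $\COM$. Compare Prosmans' equivalence between cohomologically complete complexes and complexes of pro-Banach spaces \cite{Prosmans}.

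\begin{prop}\label{INF} Hausdorff completion induces a triangle equivalence $\mathcal{Z}\rightarrow\Der^{\bb}(\COM,\Imax)$.
\end{prop}
\begin{proof} Hausdorff completion preserves cokernels and sends topological embeddings to closed ones. It is thus an exact functor $\LCS\rightarrow(\COM,\Imax)$. For a complex $X$ put
$$
\Phi X=\Sigma^{-1}\cone(X\rightarrow X_{\ind})\in\mathcal{Z}.
$$
This defines a triangle functor, which kills negligible complexes by Lemma \ref{NEG}. By the Hahn--Banach theorem, $\Imax$-acyclic complexes are negligible. So $\Phi$ induces a functor $\Der^{\bb}(\COM,\Imax)\rightarrow\mathcal{Z}$. If $X$ has complete Hausdorff terms, then $(\Phi X)^{\wedge}=X$. For $Z\in\mathcal{Z}$ the natural maps $Z\leftarrow\Phi Z\rightarrow\Phi\widehat{Z}$ are quasi-isomorphisms, because $Z_{\ind}$ is acyclic and $\cone(Z\rightarrow\widehat{Z})$ is negligible.
\end{proof}

\section{Projective Dimension}\label{SEC:PD}

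The following theorem is the obstruction to extending Theorem \ref{MAIN} to all lcs.

\begin{thm}\label{PD-THM} Let $X$ be a bounded complex of lcs. Then either $X_{\fin}\rightarrow X$ is a quasi-isomorphism, or there is a complete lcHs $E$ with $\Hom(X,\Sigma^nE)\neq0$ for infinitely many $n>0$. In particular, the projective dimension of a space in $\LCS$ is zero if it carries the finest locally convex topology, and infinite otherwise.
\end{thm}

In the proof we push a nonzero morphism up by one degree at a time, using a cardinal that is too large for its source to reach. For this we need small representatives of morphisms.

\begin{lem}\label{SMALL} Let $Z$ and $W$ be complexes and let $\lambda\geqslant2^{\aleph_0}$ be a cardinal. Assume that all $Z^n$ have cardinality at most $\lambda$, and that all $Z^n$ and $W^n$ have bases of at most $\lambda$ neighborhoods. Then every morphism $Z\rightarrow W$ in $\Der^{\bb}(\LCS)$ is a fraction $Z\leftarrow Z'\rightarrow W$ in which all terms of $Z'$ have cardinality at most $\lambda$.
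\end{lem}
\begin{proof} A complex $C$ is acyclic iff for each $n$ and each neighborhood $U\subseteq C^{n-1}$ there is a neighborhood $V\subseteq C^n$ with
\begin{equation}\label{ACYC}
V\cap\ker d\subseteq d(U).
\end{equation}
Write the morphism as $ft^{-1}$ with a chain map $f\colon Z_0\rightarrow W$ and a quasi-isomorphism $t\colon Z_0\rightarrow Z$.

\smallskip

We first coarsen the topology of $Z_0$. In countably many steps we construct sets $\mathcal{B}^n$ of at most $\lambda$ neighborhoods of $Z_0^n$ with the following properties. They contain the preimages under $t$ and $f$ of the given basic neighborhoods. They are stable under finite intersections, positive multiples and preimages under $d$. Lastly, for $U'\in\mathcal{B}^n$ and each basic $U''\subseteq Z^{n-1}$, condition \eqref{ACYC} holds in $\cone(t)$ for $U=U'\times U''$ and some $V=V'\times V''$ with $V'\in\mathcal{B}^{n+1}$. Let $Z_1$ be $Z_0$ with the topologies defined by the $\mathcal{B}^n$. Then $t$ and $f$ induce a quasi-isomorphism $t_1$ and a chain map $f_1$ on $Z_1$, and $ft^{-1}=f_1t_1^{-1}$.

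\smallskip

For each of the at most $\lambda$ basic neighborhoods $U$ in $\cone(t_1)$, fix $V$ as in \eqref{ACYC} and a set-theoretic section $V\cap\ker d\rightarrow U$ of $d$. Again in countably many steps we find a subcomplex $Z'\subseteq Z_1$ with terms of cardinality at most $\lambda$ such that $\cone(t_1|_{Z'})$ is stable under all these sections. With the subspace topologies, this cone satisfies \eqref{ACYC}. Restricting $t_1$ and $f_1$ to $Z'$ gives the desired fraction.
\end{proof}

Call a complex $Y$ \emph{concentrated} if $Y^j=0$ for $j<0$ and $\Hom(Y,\Sigma^j\ell^\infty(\Gamma))=0$ for all $j\neq0$ and all sets $\Gamma$. These groups are the cohomology groups of $L(Y,\ell^\infty(\Gamma))$. Every lcs, placed in degree zero, is concentrated.

\begin{lem}\label{SHIFT} Let $Z$ and $Y$ be complexes such that $Y$ is concentrated and $\Hom(Z,\Sigma^nY)\neq0$. Then there is a concentrated complex $Y'$ with $\Hom(Z,\Sigma^{n+1}Y')\neq0$.
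\end{lem}
\begin{proof} \step{1} Choose $\lambda$ as in Lemma \ref{SMALL} for $Z$ and $Y$, and let $\kappa=\lambda^+$. For a lcs $E$ consider the vector space $E^{(\kappa)}$ of finitely supported families. Let $GE$ and $HE$ be this space with the seminorms
$$
\textstyle\sum_{\alpha<\kappa}p(y_\alpha)\qquad\text{and}\qquad\sum_{\alpha<\beta}p(y_\alpha)\quad(\beta<\kappa),
$$
respectively, where $p$ runs through the continuous seminorms on $E$. Summation $\sigma\colon GE\rightarrow E$ and the identity $\iota\colon GE\rightarrow HE$ are continuous and natural in $E$. So is the map $e_\beta\colon HE\rightarrow GE$ that deletes the coordinates $\alpha\geqslant\beta$. We apply $G$ and $H$ termwise and let $Y'$ be the shifted cone in the triangle
\begin{equation}\label{TRI}
Y'\longrightarrow GY\xrightarrow{(\sigma,\iota)}Y\oplus HY\longrightarrow\Sigma Y'.
\end{equation}
It is bounded and vanishes in negative degrees.

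\smallskip

\step{2} We claim that composition with $\iota$ is injective on $\Hom(Z,\Sigma^nGY)$. The terms of $GY$ have bases of at most $\lambda$ neighborhoods. By Lemma \ref{SMALL}, any $\eta\colon Z\rightarrow\Sigma^nGY$ equals $ft^{-1}$, where the range of $f$ has at most $\lambda$ elements. As $\kappa$ is regular, these are all supported in one $\beta<\kappa$. Hence $\eta=e_\beta\iota\eta$, which proves the claim. Now let $0\neq\xi\in\Hom(Z,\Sigma^nY)$. By the claim, $(\xi,0)$ is not of the form $(\sigma\eta,\iota\eta)$. By \eqref{TRI}, its image in $\Hom(Z,\Sigma^{n+1}Y')$ is nonzero.

\smallskip

\step{3} It remains to show that $Y'$ is concentrated. Put $J=\ell^\infty(\Gamma)$. Maps into $J$ are equicontinuous families of functionals. Therefore, naturally in $E$,
$$
L(GE,J)=L(E,\ell^\infty(\kappa\times\Gamma))\quad\text{and}\quad L(HE,J)=\textstyle\bigcup_{\beta<\kappa}L(E,\ell^\infty(\beta\times\Gamma)).
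$$
Under these identifications, $L(Y\oplus HY,J)\rightarrow L(GY,J)$ is the directed union of the chain maps $L(Y,m_\beta)$, where
$$
m_\beta\colon\ell^\infty(\Gamma)\oplus\ell^\infty(\beta\times\Gamma)\longrightarrow\ell^\infty(\kappa\times\Gamma)
$$
extends the first entry constantly in $\alpha$, extends the second by zero, and adds the two. Each $m_\beta$ has a continuous linear left inverse, since the first entry can be read off at $\alpha=\beta$. So each $L(Y,m_\beta)$ is injective on cohomology, and the same holds for their union. The long exact sequence of \eqref{TRI} now shows that $\Hom(Y',\Sigma^jJ)$ is a quotient of $\Hom(GY,\Sigma^jJ)=\Hom(Y,\Sigma^j\ell^\infty(\kappa\times\Gamma))$. The latter vanishes for $j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PD-THM}] Assume that $Z=\cone(X_{\fin}\rightarrow X)\in\mathcal{Z}$ is nonzero. Stalk complexes generate $\Der^{\bb}(\LCS)$ and $\id_Z\neq0$. So $Z$ has a nonzero morphism to a shift of some lcs. By Lemma \ref{SHIFT}, for every large $n$ there is a concentrated complex $Y$ with $\Hom(Z,\Sigma^nY)\neq0$.

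\smallskip

Let $Y_0=(Y^0\rightarrow d(Y^0))\subseteq Y$. As $Y$ is concentrated, $Y/Y_0$ is negligible, and Lemma \ref{NEG} gives $\Hom(Z,\Sigma^nY_0)\neq0$. Thus $\Hom(Z,\Sigma^nY^0)\neq0$ or $\Hom(Z,\Sigma^{n-1}d(Y^0))\neq0$. Let $E$ be the product, over all large $n$, of the spaces $Y^0\times d(Y^0)$ so obtained. Each factor is a direct summand, so $\Hom(Z,\Sigma^nE)\neq0$ for infinitely many $n>0$. By Lemma \ref{NEG} we may replace $E$ with its Hausdorff completion. Since $X_{\fin}$ is a bounded complex of projectives, $\Hom(X,\Sigma^nE)\cong\Hom(Z,\Sigma^nE)$ for large $n$.
\end{proof}

\begin{cor}\label{NOGO}\begin{myitemize}
\item[(i)] Let $\mathcal{A}$ be one of $\LCS$, $\HDLCS$, $(\HCOM,\Dmax)$, $(\COM,\Dmax)$ and $(\COM,\Imax)$. There is no exact category $\mathcal{B}$ with enough projectives such that $\Der^{\bb}(\mathcal{A})$ and $\Der^{\bb}(\mathcal{B})$ are triangle equivalent.
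\item[(ii)] The categories $\Der^{\bb}(\COM,\Dmax)$ and $\Der^{\bb}(\COM,\Imax)$ are not triangle equivalent. Hence the hearts $\mathcal{LH}(\COM,\Dmax)$ and $\mathcal{RH}(\COM,\Imax)$ are not bounded derived equivalent.
\end{myitemize}
\end{cor}
\begin{proof} Call an object $P$ of a triangulated category \emph{finite} if for each $Y$ there are no nonzero morphisms $P\rightarrow\Sigma^nY$ for large $n$. By Theorem \ref{PD-THM}, the finite objects of $\Der^{\bb}(\LCS)$ are, up to isomorphism, the complexes $X_{\fin}$. The category $\mathcal{Z}$ has no nonzero finite object, because $\Hom(Z,\Sigma^n\Phi E)\cong\Hom(Z,\Sigma^nE)$ by \eqref{ORTH}. With Theorem \ref{COM-THM}, Proposition \ref{INF} and \cite[Thms 5.1 and 5.4]{LW26} this gives (ii).

\smallskip

By \eqref{ORTH}, both $\Der^{\bb}(\LCS)$ and $\mathcal{Z}$ contain a nonzero object that receives no nonzero morphism from a finite object. This cannot happen in $\Der^{\bb}(\mathcal{B})$. Indeed, shifts of projectives are finite. If a bounded complex $B$ receives no nonzero morphism from them, then every deflation from a projective onto its last term factors through the last differential. That differential is then a deflation \cite[Prop 7.6]{Buehler}. Passing to its kernel and using induction, we see that $B$ is acyclic.
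\end{proof}

\section{Hypo-Complete LcHs}\label{SEC:HCOM}

It remains to compare the three maximal conflation structures on $\HCOM$. Let $\hc(S)\subseteq\widehat{S}$ be the hypo-completion of a lcHs $S$. Let $E$ be a closed subspace of $F\in\HCOM$ and let $t\colon E\rightarrow T$ be a morphism in $\HCOM$. The pushout in $\HDLCS$ yields a topologically exact sequence
\begin{equation}\label{PO}
0\longrightarrow T\longrightarrow S\stackrel{c}{\longrightarrow}F/E\longrightarrow0,
\end{equation}
and the pushout in $\HCOM$ is $\hc(S)$. Thus $E\rightarrow F$ is a semistable kernel iff $T$ is closed in $\hc(S)$ for every $t$, see \cite[Props 6.4 and 6.10]{LW26}.

\smallskip

For locally complete spaces we need an auxiliary construction. Incomplete normed spaces with similar subsequence properties were studied by Burzyk \cite{Burzyk}.

\begin{lem}\label{CH} Assume the continuum hypothesis. There is a dense hyperplane $H\subseteq\ell^1$ such that every null sequence in $H$ has a subsequence contained in a compact absolutely convex subset of $H$.
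\end{lem}
\begin{proof} Enumerate the null sequences of $\ell^1$ as $(y^\alpha)_{\alpha<\omega_1}$. Let $H_0$ be the space of finitely supported vectors and fix $x_0\notin H_0$. We construct increasing $\sigma$-compact subspaces $H_\alpha\not\ni x_0$, taking unions at limit ordinals. Given $H_\alpha$, add countably many vectors to obtain a subspace $H'\not\ni x_0$ such that $y^\alpha$ lies in $H'+\KK x_0$. If $y^\alpha$ does not lie in $H'$, put $H_{\alpha+1}=H'$.

\smallskip

Otherwise write $H'$ as an increasing union of compact sets $K_m$, $m\geqslant1$. Choose recursively a subsequence $(v_l)_{l\geqslant1}$ of $y^\alpha$ with $\|v_l\|\leqslant\delta_m/(2m)$ for $l>m$. Here $\delta_m>0$ is the distance of $x_0$ from the compact set $K_m+m\operatorname{absconv}\{v_1,\dots,v_m\}\subseteq H'$. The closed absolutely convex hull $B$ of $(v_l)_l$ is compact, and $x_0\notin K_m+mB$ for all $m$. Put $H_{\alpha+1}=H'+\operatorname{span}B$.

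\smallskip

The union $H$ of all $H_\alpha$ satisfies $H\oplus\KK x_0=\ell^1$. If $y^\alpha$ lies in $H$, then it lies in $H\cap(H'+\KK x_0)=H'$, and so the second case occurred at stage $\alpha$.
\end{proof}

\begin{thm}\label{HCOM-THM} On $\HCOM$ the following hold.
\begin{myitemize}
\item[(i)] $\Emax\subsetneq\Dmax$, and $(\HCOM,\Imax)$ does not have admissible cokernels.
\item[(ii)] $\Emax\subsetneq\Imax$ for the quasi-complete and for the sequentially complete spaces. Under the continuum hypothesis this also holds for the locally complete spaces.
\end{myitemize}
\end{thm}
\begin{proof} (i) By \cite[Table on p.~2114]{DS12} there is a lcHs $S\notin\HCOM$ with a closed subspace $T$ such that $T,S/T\in\HCOM$. By \cite{Dier75} there is a quotient map $q\colon F\rightarrow S$ with $F$ complete. Put $E=q^{-1}(T)$. Then $E\rightarrow F\rightarrow S/T$ belongs to $\Dmax$. The map $F\oplus T\rightarrow S$, $(x,y)\mapsto q(x)+y$, is an open surjection with kernel $\{(x,-q(x))\:|\:x\in E\}$. So $S$ is the $\HDLCS$-pushout of $E\rightarrow F$ along $q|_E$. By \cite[Prop 6.17]{LW26}, the kernel $E\rightarrow F$ is not semistable. Thus the sequence is not in $\Imax$, and the cokernel $F\rightarrow S/T$ is not an $\Imax$-deflation.

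\smallskip

(ii) We construct a complete space $F$ and a closed subspace $E$ such that $G=F/E$ is not hypo-complete, while for every sequence \eqref{PO} there is a hypo-complete space $S_1$ with
\begin{equation}\label{GOAL}
S\subseteq S_1\subseteq\widehat{S}\quad\text{and}\quad S_1\cap\ker\widehat{c}=T.
\end{equation}
Then $T$ is closed in $\hc(S)\subseteq S_1$. So $E\rightarrow F\rightarrow\hc(G)$ belongs to $\Imax$. It does not belong to $\Dmax$, as the second map is not surjective.

\smallskip

\step{1} We treat quasi-complete spaces. For sequentially complete spaces replace nets by sequences throughout. Let $J$ be James' space \cite{James}; it has a separable dual and codimension one in $J''$. Then $G=(J,\sigma(J,J'))$ is not sequentially complete. Let $F_0\rightarrow G$ be a quotient map with $F_0$ complete, and let $E$ be the kernel of the induced quotient map $F=F_0\oplus J\rightarrow G$. In \eqref{PO} there is then a map $j\colon J\rightarrow S$, continuous for the norm of $J$, with $cj=\id$. Let $S_1\subseteq\widehat{S}$ be the space of limits of bounded nets in $S$. Weakly bounded sets are norm bounded, so $\widehat{c}(S_1)\subseteq J''$.

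Let $(x_\alpha)$ be a bounded net in $S$ with limit $x\in\ker\widehat{c}$. Then $c(x_\alpha)\rightarrow0$ weakly. By Mazur's theorem there are convex combinations $y_{\alpha,n}$ of $\{x_\beta\:|\:\beta\geqslant\alpha\}$ with $\|c(y_{\alpha,n})\|\leqslant2^{-n}$; for sequences take $n=\alpha$. The net $y_{\alpha,n}-jc(y_{\alpha,n})$ lies in $T$, is bounded and converges to $x$. Hence $x\in T$, which proves \eqref{GOAL}. It follows that $S_1/S$ embeds into $J''/J$.

If $S_1=S$, then $S_1$ is hypo-complete by its definition. Otherwise $S_1=S\oplus\KK z$ with $\widehat{c}(z)\notin J$. Let $x_\alpha+\lambda_\alpha z$ be a bounded net in $S_1$ with limit $x\in\widehat{S}$. Its image in $J''$ is weak$^*$ bounded and thus norm bounded. As $J$ is norm closed in $J''$, the net $(\lambda_\alpha)$ is bounded. Along a subnet we have $\lambda_\alpha\rightarrow\lambda$, and the bounded net $(x_\alpha)$ converges to $x-\lambda z$. So $x\in S_1$, and $S_1$ is hypo-complete.

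\smallskip

\step{2} For locally complete spaces let $G=H$ be the incomplete normed space from Lemma \ref{CH}. With $F_0\rightarrow G$ as before, put $F=F_0\oplus\bigoplus_BH_B$, where $H_B$ runs through the Banach spaces spanned by the compact absolutely convex sets $B\subseteq H$. Let $E$ be the kernel of $F\rightarrow G$. In \eqref{PO} the inclusions $H_B\rightarrow H$ then lift to maps $j_B\colon H_B\rightarrow S$. Recall that a subspace of $\widehat{S}$ is locally complete iff it contains the Mackey limits of its sequences \cite[Section 5.1]{BPC}. Let $S_1\subseteq\widehat{S}$ be the space of Mackey limits of sequences in $S$.

Let $x\in\ker\widehat{c}$ be the Mackey limit of a sequence $(x_n)$ in $S$. Choose $\mu_n\rightarrow\infty$ with $\mu_nc(x_n)\rightarrow0$. Along a subsequence, $\mu_nc(x_n)$ lies in one set $B$. Then $x_n-j_Bc(x_n)\in T$ is Mackey convergent to $x$, and $x\in T$. This proves \eqref{GOAL}. As $H$ is a hyperplane in $\ell^1$, we get $S_1=S+\KK z$, where $z$ is the Mackey limit of a sequence $(z_m)$ in $S$. If $x_n+\lambda_nz$ with $x_n\in S$ is Mackey convergent to $x\in\widehat{S}$, then so is $x_n+\lambda_nz_{m(n)}\in S$, provided that $m(n)$ grows fast enough. Thus $S_1$ is locally complete.
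\end{proof}

\begin{rmk} Two questions are not settled by the above.
\begin{myitemize}
\item[(i)] We do not know if the continuum hypothesis can be removed from Theorem \ref{HCOM-THM}(ii).
\item[(ii)] For a Fr\'echet algebra $A$ that is not quasinormable, Theorem \ref{MAIN} excludes the subcategories $\mathcal{P}_\rho(A)$. It does not exclude that $\Fre(A)$ has some other surrogate with enough projectives.\diam
\end{myitemize}
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Buehler} T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem{Burzyk} J.~Burzyk, \emph{An example of a noncomplete normed N-space}, Bull. Polish Acad. Sci. Math. \textbf{35} (1987), 449--455.

\bibitem{DS12} B.~Dierolf and D.~Sieg, \emph{Exact subcategories of the category of locally convex spaces}, Math. Nachr. \textbf{285} (2012), 2106--2115.

\bibitem{Dier75} S.~Dierolf, \emph{\"Uber Quotienten vollst\"andiger topologischer Vektorr\"aume}, Manuscripta Math. \textbf{17} (1975), 73--77.

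\bibitem{DV00} P.~Doma\'nski and D.~Vogt, \emph{A splitting theory for the space of distributions}, Studia Math. \textbf{140} (2000), 57--77.

\bibitem{Gei72} V.~A.~Ge\u{\i}ler, \emph{Projective objects in the category of locally convex spaces}, Funct. Anal. Appl. \textbf{6} (1972), 149--150.

\bibitem{Gei78} V.~A.~Ge\u{\i}ler, \emph{On extending and lifting continuous linear mappings in topological vector spaces}, Studia Math. \textbf{62} (1978), 295--303.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~O.~Smal\o{}, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{Hel} A.~Ya.~Helemskii, \emph{The Homology of Banach and Topological Algebras}, Kluwer, 1989.

\bibitem{HKRW} R.~Henrard, S.~Kvamme, A.-C.~van Roosmalen and S.-A.~Wegner, \emph{The left heart and exact hull of an additive regular category}, Rev. Mat. Iberoam. \textbf{39} (2023), 439--494.

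\bibitem{HR20} R.~Henrard and A.-C.~van Roosmalen, \emph{Preresolving subcategories and derived equivalences}, arXiv:2010.13208.

\bibitem{James} R.~C.~James, \emph{A non-reflexive Banach space isometric with its second conjugate space}, Proc. Nat. Acad. Sci. U.S.A. \textbf{37} (1951), 174--177.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Categories and Sheaves}, Springer, 2006.

\bibitem{Keller90} B.~Keller, \emph{Chain complexes and stable categories}, Manuscripta Math. \textbf{67} (1990), 379--417.

\bibitem{LLS26} M.~Lawson, J.~C.~Letz and J.~Sauter, \emph{The resolving completion of an exact category}, arXiv:2603.13022.

\bibitem{LW} M.~Lawson and S.-A.~Wegner, \emph{The category of Silva spaces is not integral}, arXiv:2107.13901.

\bibitem{LW26} M.~Lawson and S.-A.~Wegner, \emph{Homological surrogates in topological and bornological analysis}, arXiv:2609.40304.

\bibitem{MV85} R.~Meise and D.~Vogt, \emph{A characterization of the quasi-normable Fr\'echet spaces}, Math. Nachr. \textbf{122} (1985), 141--150.

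\bibitem{MV} R.~Meise and D.~Vogt, \emph{Introduction to Functional Analysis}, Oxford University Press, 1997.

\bibitem{Meyer} R.~Meyer, \emph{Embeddings of derived categories of bornological modules}, arXiv:math/0410596.

\bibitem{Pal71} V.~P.~Palamodov, \emph{Homological methods in the theory of locally convex spaces}, Russian Math. Surveys \textbf{26} (1971), no.~1, 1--64.

\bibitem{BPC} P.~P\'erez Carreras and J.~Bonet, \emph{Barrelled Locally Convex Spaces}, North-Holland, 1987.

\bibitem{Prosmans} F.~Prosmans, \emph{Derived categories for functional analysis}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 19--83.

\bibitem{RD81} W.~Roelcke and S.~Dierolf, \emph{On the three-space-problem for topological vector spaces}, Collect. Math. \textbf{32} (1981), 13--35.

\bibitem{Sauter} J.~Sauter, \emph{Tilting theory in exact categories}, preprint, 2022.

\bibitem{S} J.-P.~Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. \textbf{76} (1999).

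\bibitem{Sieg} D.~Sieg, \emph{A Homological Approach to the Splitting Theory of PLS-Spaces}, PhD thesis, Universit\"at Trier, 2010.

\bibitem{Taylor} J.~L.~Taylor, \emph{Homology and cohomology for topological algebras}, Adv. Math. \textbf{9} (1972), 137--182.

\bibitem{Vogt77} D.~Vogt, \emph{Charakterisierung der Unterr\"aume von $s$}, Math. Z. \textbf{155} (1977), 109--117.

\bibitem{Vogt83} D.~Vogt, \emph{Sequence space representations of spaces of test functions and distributions}, in: Functional Analysis, Holomorphy, and Approximation Theory, Dekker, 1983, 405--443.

\bibitem{Vogt85} D.~Vogt, \emph{On two classes of (F)-spaces}, Arch. Math. \textbf{45} (1985), 255--266.

\bibitem{Vogt87} D.~Vogt, \emph{On the functors $\Ext^1(E,F)$ for Fr\'echet spaces}, Studia Math. \textbf{85} (1987), 163--197.

\bibitem{VW80} D.~Vogt and M.~J.~Wagner, \emph{Charakterisierung der Quotientenr\"aume von $s$ und eine Vermutung von Martineau}, Studia Math. \textbf{67} (1980), 225--240.

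\bibitem{Wen01} J.~Wengenroth, \emph{A splitting theorem for subspaces and quotients of $\mathcal{D}'$}, Bull. Polish Acad. Sci. Math. \textbf{49} (2001), 349--354.

\bibitem{Wen03} J.~Wengenroth, \emph{Derived Functors in Functional Analysis}, Lecture Notes in Math. 1810, Springer, 2003.

\end{thebibliography}

\end{document}
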